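# Universal and time-optimal geometric squeezing into the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating elliptical trap squeezes the guiding centers of a quantum gas and can carry a condensate into the lowest Landau level. Here, we determine which states this method can reach under the full many-body Schrödinger equation, and how fast it can squeeze. For any number of interacting bosons and any fixed ellipticity $0<\varepsilon<1$, steering the angle of the ellipse approximates every unitary on the even-parity relative motion. The ground state can therefore be converted, with fidelity arbitrarily close to one, into an ideal lowest-Landau-level condensate with any degree of squeezing, or into the Laughlin or Moore–Read state. The shortest time needed to reach squeezing parameter $\alpha$ in a trap of frequency $\omega$ is $2\alpha/(\varepsilon\omega)+O(1)$, with a leading coefficient independent of the interactions.

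---

In 1879, Kamerlingh Onnes traced the wayward motion of Foucault pendulums to a slight asymmetry of their suspension [1]. If such an asymmetry rotates near the pendulum frequency, it amplifies one quadrature of the co-rotating mode and suppresses the other. The center of mass of a trapped gas responds in the same way, however strongly the atoms interact [2]. The remaining coordinates feel the trap and the interactions together, and one may ask how much control this combination affords.

Consider $N\ge2$ bosons in a plane, in units $\hbar=m=\omega=1$. With $z=x+iy$, the laboratory-frame Hamiltonian is

$$
H_\varphi=\sum_j\Big[\frac{\mathbf p_j^2+\mathbf r_j^2}{2}+\frac{\varepsilon}{4}\big(e^{-2i\varphi}z_j^2+\text{c.c.}\big)\Big]+W,\qquad W=\sum_{i<j}w(|\mathbf r_i-\mathbf r_j|). \tag{1}
$$

The ellipticity $0<\varepsilon<1$ is fixed, and the angle $\varphi(t)$ is the only control. We assume that $w$ is real, Lipschitz continuous and not identically zero, with $|w(r)|\le w_0/(1+r)$. Its sign and strength are arbitrary.

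The cyclotron coordinates are $\xi=(x-p_y)/2$ and $\eta=(y+p_x)/2$, and the guiding center coordinates are $X=(x+p_y)/2$ and $Y=(y-p_x)/2$. They define ladder operators $a=\xi+i\eta$ and $b=X-iY$, and the lowest Landau level (LLL) is the kernel of $a$. The ideal squeezed condensate is

$$
\Psi_\alpha=\psi_\alpha^{\otimes N},\qquad 
\psi_\alpha=\frac{\exp\big(-\tfrac12|z|^2+\tfrac12z^2\tanh\alpha\big)}{\sqrt{\pi\cosh\alpha}} . \tag{2}
$$

It lies entirely in the LLL and approaches a Landau gauge strip at large $\alpha$. Its variance $\langle Y^2\rangle=e^{-2\alpha}/4$ is $8.69\,\alpha$ dB below the standard quantum limit.

Fletcher *et al.* introduced geometric squeezing, observed more than 7 dB, and proposed it as a route to bosonic quantum Hall states [3]. Crépel *et al.* developed its single-particle and mean-field theory [4]. In a variational study, Sharma and Mueller reached about 97% occupation of the undistorted LLL, and found a leakage that grows with the length of the cloud [5]. Gross–Pitaevskii calculations showed that interactions can defeat a sudden rotation at small ellipticity [6], and Floquet and spin-orbit variants have been proposed [7,8]. Numerically designed ramps of rotation and ellipticity reach the Laughlin state of up to four atoms in an LLL model [9,10], while a recent proposal pumps atoms in from a separate condensate [11]. To our knowledge, the states accessible to an elliptical trap at general $N$ have not been determined, nor has the optimal squeezing time of an interacting gas.

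Here, we settle both questions for Eq. (1), with no mean-field approximation or Landau level projection. Complete proofs are given in the Supplementary Materials.

Two constraints hold for every protocol. The center of mass undergoes a *Gaussian unitary*, meaning one generated by homogeneous quadratic Hamiltonians. The relative motion conserves its parity under $\mathbf r_j\to-\mathbf r_j$. Let $\mathcal H_+$ be the space of even bosonic wavefunctions of the relative coordinates. Within this sector there is no further constraint.

**Result I.** *Let $M$ be any Gaussian unitary of the center of mass and $V$ any unitary on $\mathcal H_+$. Given finitely many states in $\mathcal H_{\rm cm}\otimes\mathcal H_+$ and any $\delta>0$, there is a function $\varphi(t)$ whose propagator agrees with $M\otimes V$ on these states to within $\delta$ in norm, up to a common phase.*

The ground state of Eq. (1) is nondegenerate and positive, so it is a centered Gaussian times a state in $\mathcal H_+$. Every state reachable from it has this form, and by Result I every state of this form can be approached. One example is $\Psi_\alpha$, for any $\alpha$, however many Landau levels the gas initially occupies. Another is $P(z_1,\dots,z_N)\,e^{-\sum|z_j|^2/2}$, for any even, symmetric, translation-invariant polynomial $P$. This includes the Laughlin state [12], with $P=\prod_{i<j}(z_i-z_j)^2$, and for even $N$ the bosonic Moore–Read state [13], whose degree $N(N-2)/2$ is even.

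Result I also holds for contact interactions projected to the LLL, the model of Refs. [9,10]. It holds in three dimensions if all five quadrupole components of the trap can be modulated, however weakly.

Physically, squeezing changes the metric in which the atoms collide. Superposing differently squeezed copies of one interaction yields every translation-invariant pair coupling. Their commutators move three atoms at once, and the resulting changes in interaction energy identify the entire configuration. Gaussian operations and one nonlinearity have long been known to suffice for individually addressable oscillators [14]. Here no atom can be addressed, and symmetric few-body couplings need not generate all symmetric unitaries [15], so a different argument is required.

We next consider the time needed to squeeze. Define $\zeta=\varepsilon\omega/2$ and $\alpha_0=-\tfrac14\ln(1-\varepsilon)$.

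**Result II.** *Fix $0<F<1$. Let $T(\alpha)$ be the infimum of the durations of protocols that take the ground state to fidelity at least $F$ with $\Psi_\alpha$, in any orientation. There is a constant $C$, independent of $\alpha\ge0$, such that*

$$
\frac{\alpha-\alpha_0-\operatorname{arccosh}(1/F)}{\zeta}\;\le\;T(\alpha)\;\le\;\frac{\alpha}{\zeta}+C. \tag{3}
$$

The lower bound holds even if the ellipticity is varied between zero and $\varepsilon$. The upper bound is reached by a preparation stage, uniform rotation at $\Omega_*=\omega\sqrt{1-\varepsilon^2/4}$, and an exact transfer to the undistorted LLL. Only the middle stage lengthens with $\alpha$. For the trap parameters of Ref. [3], the optimal asymptotic rate is 0.30 dB per millisecond.

For non-interacting atoms, a closed-form ramp nearly attains this rate if the ellipticity can also be varied. Choose a smooth stretching factor $\Lambda(t)>0$, equal to one initially and constant at the end, with $\ddot\Lambda<2\Lambda$. Apply

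$$
\varepsilon e^{2i\varphi}=-e^{2i\theta}\Big[\frac{3\ddot\Lambda}{2\Lambda}+i\Big(\ddot\theta+2\dot\theta\frac{\dot\Lambda}{\Lambda}\Big)\Big],\qquad \dot\theta=\sqrt{1-\frac{\ddot\Lambda}{2\Lambda}} . \tag{4}
$$

Starting from the ground state of the round trap, the final state obeys exactly

$$
\langle Y^2\rangle=\frac{1}{4\Lambda(T)^2},\qquad 
\langle a^\dagger a\rangle=\frac14\Big|\int_0^T e^{2it}\,\frac{d}{dt}\frac{\dot\theta}{\Lambda}\,dt\Big|^2 . \tag{5}
$$

For switching times of order $1/\zeta$, the leakage $\langle a^\dagger a\rangle$ is smaller than any power of the peak ellipticity, uniformly in the final length of the cloud. The growth with length found in Ref. [5] is absent.

These results are theoretical and assume a harmonic trap and a known interaction. They concern fidelity, so they control the probabilities of all measurement outcomes, but Results I and II do not bound second moments. Our proof gives no estimate of the duration in Result I, or of how $C$ depends on $N$, $w$, $\varepsilon$ and $F$. Finding efficient sequences at large $N$ is the natural next step, and Result I guarantees that a search over $\varphi(t)$ alone excludes no allowed target.

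---

# Supplementary Materials

## THEORETICAL DESCRIPTION

### Conventions and standard tools

We work in dimension $d=2$ or $3$, and write the deformation as $\tfrac12\mathbf r\cdot Q\mathbf r$ with $Q$ symmetric and traceless. For $d=2$, the allowed $Q$ are those of Eq. (1). For $d=3$, the undeformed trap is any confining harmonic potential, and all sufficiently small $Q$ are allowed.

The relative configuration space is $E=\{\mathbf x=(\mathbf r_1,\dots,\mathbf r_N):\sum\mathbf r_j=0\}$. The group $\Gamma$ of permutations and overall inversion acts on $E$, and $\mathcal H_+$ is the $\Gamma$-invariant subspace of $L^2(E)$. The center of mass coordinate is $\sum\mathbf r_j/\sqrt N$.

Since $W$ is bounded, propagators are given by a Dyson series about the quadratic evolution. They are strongly continuous under $L^1$ changes of $Q(t)$, so jumps in $\varphi$ can be smoothed with arbitrarily small error.

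Let $\mathcal G$ be the strong closure, in the unitary group of $\mathcal H_{\rm cm}\otimes\mathcal H_+$, of the propagators of piecewise constant controls, multiplied by arbitrary phases. Call a self-adjoint operator $A$ *available* if $e^{-itA}\in\mathcal G$ for all real $t$.

Each static Hamiltonian $H$ has discrete spectrum. Hence $e^{-it_nH}\to1$ strongly for some sequence $t_n\to\infty$, and $e^{-i(t_n-t)H}\to e^{itH}$. Thus $H$ is available and $\mathcal G$ is a group. This use of recurrence follows Refs. [16–18].

Availability is preserved by three operations:

- conjugation by elements of $\mathcal G$;
- real linear combinations that are essentially self-adjoint on a common domain, by the Trotter formula;
- limits on a common core, by strong resolvent convergence [19].

Every unbounded operator used below is a quadratic Hamiltonian plus a bounded term, so the Schwartz functions are a common core.

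### Separating the trap from the interaction

Adding and subtracting the Hamiltonians with deformations $\pm Q$ shows that the undeformed Hamiltonian $H^{(0)}$ is available, as is $q=\tfrac12\sum\mathbf r_j\cdot Q\mathbf r_j$ for every traceless $Q$. Since $q$ commutes with $W$,

$$
e^{\pm iq}H^{(0)}e^{\mp iq}=H^{(0)}\mp D_Q+\tfrac12\sum_j|Q\mathbf r_j|^2,\qquad D_Q=\tfrac12\sum_j(\mathbf p_j\cdot Q\mathbf r_j+\text{h.c.}).
$$

Conjugations of this kind are used in Ref. [20]. It follows that $D_Q$ and $\sum|Q\mathbf r_j|^2$ are available. The matrix $Q^2$ has nonzero trace, so all quadratic potentials are available. Therefore so is $K+W$, where $K=\sum\mathbf p_j^2/2$.

Take $Q=\mathbf n\mathbf n^T-\mathbf n'\mathbf n'^T$ with $\mathbf n,\mathbf n'$ orthonormal. Conjugate $K+W$ by the dilation generated by $D_Q$ that sends $\mathbf n\cdot\mathbf p\to e^s\,\mathbf n\cdot\mathbf p$, and multiply by $e^{-2s}$. The norm of $W$ is unchanged by the dilation, so the limit $s\to\infty$ is $\sum(\mathbf n\cdot\mathbf p_j)^2/2$.

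All quadratic forms in $\mathbf p$ are thus available, and by subtraction so is $W$. Shears in position and momentum generate the symplectic group. Hence $\mathcal G$ contains every one-body Gaussian unitary applied to all the atoms.

Let $\mathfrak L$ be the set of bounded self-adjoint operators $A$ on $\mathcal H_+$ for which $1\otimes A$ is available. It is a real vector space containing $W$. It is closed under $i[A,B]$, by the group commutator formula. It is invariant under conjugation by the above Gaussian unitaries and by $e^{iA}$ with $A\in\mathfrak L$.

Bounded strong limits stay in $\mathfrak L$, because the exponentials converge strongly. Convex sets have the same strong and weak operator closures, so the unit ball of $\mathfrak L$ is weak\* closed. By the Krein–Šmulian theorem, $\mathfrak L$ and $\mathfrak L_{\mathbb C}=\mathfrak L+i\mathfrak L$ are weak\* closed.

We will show that $\mathfrak L_{\mathbb C}$ contains every bounded operator. Every unitary has a bounded self-adjoint generator, so $\mathcal G$ then contains every $1\otimes V$. Composing with a Gaussian unitary of all the atoms gives every $M\otimes V$, which is Result I.

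### Synthesis of two-body operators

Write $Z=(\mathbf r,\mathbf p)$. For $k,l\in\mathbb R^{2d}$, define $k\wedge l$ by $[k\cdot Z,l\cdot Z]=i\,k\wedge l$. Set

$$
e_j(k)=e^{ik\cdot Z_j},\qquad u_{ij}=k\cdot(Z_i-Z_j),\qquad C_k=\sum_{i\ne j}e_i(k)e_j(-k)=2\sum_{i<j}\cos u_{ij}.
$$

We claim that $C_k\in\mathfrak L$ for all $k$. By strong continuity we may assume $k\neq0$.

Contracting all position coordinates except $x$ turns $W$, in the strong limit, into $\sum_{i<j}w(|x_i-x_j|)$. For any $s>0$, some linear canonical transformation sends $x$ to $s\,k\cdot Z$. Hence $\sum_{i<j}w(s|u_{ij}|)\in\mathfrak L$.

Let $\sigma$ be a trace-class operator with $\operatorname{Tr}\sigma A=0$ for all $A\in\mathfrak L$. Define a finite complex measure by $\mu(B)=\operatorname{Tr}\big[\sigma\sum_{i<j}1_B(|u_{ij}|)\big]$. It has no atom at zero, and $\int w(su)\,d\mu(u)=0$ for all $s>0$.

Put $g(t)=w(e^t)-w(e^{t+1})$. Our assumptions on $w$ give $|g(t)|\le\text{const}\times e^{-|t|}$. Also $g\not\equiv0$, since otherwise $w(e^t)$ would be periodic and decaying, and hence zero. Fourier transforming the identity $\int g(t+\ln u)\,d\mu(u)=0$ gives

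$$
\hat g(\lambda)\int u^{i\lambda}\,d\mu(u)=0 .
$$

The function $\hat g$ is analytic in a strip, so its real zeros are isolated. The second factor is continuous and therefore vanishes identically. Thus $\mu=0$ and $\operatorname{Tr}\sigma C_k=0$. The claim follows from the Hahn–Banach theorem.

### Synthesis of three-body operators

For $N\ge3$, define

$$
T_{k,l}=\sum_{i,j,n\ \text{distinct}}\big[e_i(k+l)\,e_j(-k)\,e_n(-l)+\text{h.c.}\big].
$$

We use $[e_j(k),e_j(l)]=-2i\sin(k\wedge l/2)\,e_j(k+l)$, the relation underlying the Girvin–MacDonald–Platzman algebra [21]. Separating pairs that share two atoms from pairs that share one gives

$$
[C_k,C_l]=-2i\sin(k\wedge l)\,(C_{k+l}-C_{k-l})-2i\sin\tfrac{k\wedge l}{2}\,(T_{k,l}-T_{k,-l}). \tag{S1}
$$

The operators $T_{k,-l}$ and $T_{k,l-k}$ are equal, since both are built from the wavevectors $\{l,-k,k-l\}$. If $\sin(k\wedge l/2)\ne0$, Eq. (S1) therefore gives $T_{k,l}-T_{k,l-k}\in\mathfrak L$.

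Replacing $l$ by $l-k$ leaves $k\wedge l$ unchanged. Telescoping gives $T_{k,l}-T_{k,l-mk}\in\mathfrak L$ for every positive integer $m$. As $m\to\infty$, the second term is a finite sum of phase-space translations of $L^2(E)$ by diverging vectors, and so tends weakly to zero. Hence $T_{k,l}\in\mathfrak L$, and by strong continuity this holds for all $k,l$.

Fix a nonzero $\mathbf c\in\mathbb R^d$. Let $\mathbf v_0=(2\mathbf c,-\mathbf c,-\mathbf c,0,\dots,0)$ for $N\ge3$, and $\mathbf v_0=(\mathbf c,-\mathbf c)$ for $N=2$. Let $O$ be the $\Gamma$-orbit of $\mathbf v_0$, and write $\tau_{\mathbf v}\psi(\mathbf x)=\psi(\mathbf x+\mathbf v)$. Choosing $k\cdot Z=\mathbf c\cdot\mathbf p$ in $T_{k,k}/2$, or in $C_k$ when $N=2$, we obtain

$$
J_{\mathbf c}=\sum_{\mathbf v\in O}\tau_{\mathbf v}\in\mathfrak L .
$$

### Resolving individual configurations

Let $\mathcal D$ be the algebra of multiplications by bounded $\Gamma$-invariant functions. Identifying $\mathcal H_+$ with $L^2$ of a fundamental domain shows that $\mathcal D$ is maximal abelian. We claim that

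$$
fJ_{\mathbf c}h\in\mathfrak L_{\mathbb C}\qquad\text{for all }f,h\in\mathcal D. \tag{S2}
$$

The idea is to select transitions by their Bohr frequencies, as is done for discrete spectra in Ref. [22].

For a bounded $\Gamma$-invariant Borel function $m$ on $E\times O$, put $J[m]=\sum_{\mathbf v}m(\mathbf x,\mathbf v)\tau_{\mathbf v}$. Write $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$ and $\mathbf v_{ij}=\mathbf v_i-\mathbf v_j$. Let $\chi$ be a finite real combination of functions $\cos(\boldsymbol\kappa\cdot\mathbf r)$. Then $W_\chi=\sum_{i\ne j}\chi(\mathbf r_{ij})$ belongs to $\mathfrak L$, and so does

$$
e^{-iW_\chi}J_{\mathbf c}\,e^{iW_\chi}=J[e^{i\Delta_\chi}].
$$

Here

$$
\Delta_\chi(\mathbf x,\mathbf v)=\int\chi\,d\nu,\qquad \nu=\sum_{i\ne j}\big(\delta_{\mathbf r_{ij}+\mathbf v_{ij}}-\delta_{\mathbf r_{ij}}\big).
$$

The functions $e^{i\Delta_\chi}$ include $1$ and are closed under products and complex conjugation. The functions $m$ with $J[m]\in\mathfrak L_{\mathbb C}$ form a vector space closed under bounded pointwise limits. By the functional monotone class theorem, this space contains every bounded function measurable with respect to the $\Delta_\chi$.

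It remains to show that the $\Delta_\chi$ determine $(\mathbf x,\mathbf v)$ up to $\Gamma$. The measure $\nu$ is even, so the countable family $\chi=\cos(\boldsymbol\kappa\cdot\mathbf r)$ with rational $\boldsymbol\kappa$ determines $\nu$.

Call $\mathbf x$ *generic* if the vectors $\mathbf r_{ij}$, $i\ne j$, are distinct modulo $\mathbb Z\mathbf c$. This excludes only a null set. For generic $\mathbf x$, the restriction of $\nu$ to the class of $\mathbf r_{ij}$ vanishes if $\mathbf v_{ij}=0$. Otherwise it has one negative atom at $\mathbf r_{ij}$ and one positive atom at $\mathbf r_{ij}+\mathbf v_{ij}$. Thus $\nu$ determines the unordered list of pairs $(\mathbf r_{ij},\mathbf v_{ij})$ with $\mathbf v_{ij}\ne0$.

Retain the entries with $\mathbf v_{ij}=2\mathbf c$ or $3\mathbf c$. Suppose $N\ge3$ and $\mathbf v$ is a permutation of $\mathbf v_0$. The retained entries are exactly the separations of the atom displaced by $2\mathbf c$ from each of the others. Their labels specify which two others are displaced by $-\mathbf c$. This reconstructs $(\mathbf x,\mathbf v)$ up to permutation.

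If $-\mathbf v$ is a permutation of $\mathbf v_0$, the same rule reconstructs $(-\mathbf x,-\mathbf v)$. For $N=2$, the one retained entry gives the separation of the pair.

A countable family of Borel functions that separates the points of a standard Borel space generates its $\sigma$-algebra [23]. Apply this to the $\Gamma$-orbits of generic pairs $(\mathbf x,\mathbf v)$. Every bounded invariant $m$ then satisfies $J[m]\in\mathfrak L_{\mathbb C}$. The choice $m=f(\mathbf x)h(\mathbf x+\mathbf v)$ proves Eq. (S2).

### Completion of the proof of Result I

Let $\mathcal N$ be the set of bounded operators $A$ such that $fAh\in\mathfrak L_{\mathbb C}$ whenever $f,h\in\mathcal D$ and $fh=0$. It is a weak\* closed vector space, closed under adjoints. It contains $\mathcal D$ and every $J_{\mathbf c}$.

We first show that $\mathcal N$ is closed under products. Fix $A,B\in\mathcal N$ and $fh=0$. Let $\{P_i\}$ be a finite partition of unity into projections in $\mathcal D$ that refines the supports of $f$ and $h$. Write $A_P=\sum_iP_iAP_i$. Since $fA_PB_Ph=0$,

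$$
fABh-fA_PBh-fAB_Ph=\sum_{i\ne j,\ j\ne n}\big[fP_iAP_j,\;P_jBP_nh\big]. \tag{S3}
$$

The reversed product in each commutator vanishes because $hf=0$. Both entries of each commutator lie in $\mathfrak L_{\mathbb C}$, so the right side does too.

Take a refining sequence of partitions that generates $\mathcal D$. Along a subsequence, $A_P$ and $B_P$ have weak\* limits $A_\infty$ and $B_\infty$. These commute with $\mathcal D$ and hence belong to it. The operators $(fA_\infty)Bh$ and $fA(B_\infty h)$ then lie in $\mathfrak L_{\mathbb C}$ by the definition of $\mathcal N$. Taking the limit in Eq. (S3) gives $fABh\in\mathfrak L_{\mathbb C}$. Thus $\mathcal N$ is a von Neumann algebra.

A projection in its commutant commutes with $\mathcal D$, so it is the indicator $1_S$ of a $\Gamma$-invariant set. Apply $(1-1_S)J_{\mathbf c}1_S=0$ to a strictly positive wavefunction. All terms are nonnegative, so $S$ is invariant, up to null sets, under each translation in $O=-O$.

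As $\mathbf c$ varies, these translations generate $E$. Indeed, for $N\ge3$, exchanging the first two entries of $\mathbf v_0$ and subtracting gives $(3\mathbf c,-3\mathbf c,0,\dots,0)$. Hence $S$ or its complement is null. The commutant is trivial, and $\mathcal N$ contains all bounded operators.

In particular, $A-A_P\in\mathfrak L_{\mathbb C}$ for every bounded $A$ and every partition. For $A=|\phi\rangle\langle\phi'|$ we have $\|A_P\|\le\|\phi'\|\max_i\|P_i\phi\|$. This can be made arbitrarily small because Lebesgue measure has no atoms. Therefore $\mathfrak L_{\mathbb C}$ contains all finite-rank operators and, being weak\* closed, all bounded operators. This proves Result I.

### Contact interactions in the lowest Landau level

Up to a constant, the projected model is

$$
H_\varphi^{\rm LLL}=\sum_j\Big[b_j^\dagger b_j+\frac\varepsilon4\big(e^{-2i\varphi}b_j^{\dagger2}+\text{h.c.}\big)\Big]+g_0\sum_{i<j}\Pi_{ij},\qquad g_0\ne0,
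$$

where $\Pi_{ij}$ projects on the vacuum of $b_{ij}=(b_i-b_j)/\sqrt2$. Its spectrum is discrete. Differences of these Hamiltonians give both squeezing generators, which generate all Gaussian unitaries of the guiding center. Subtracting the quadratic part shows that $\sum\Pi_{ij}\in\mathfrak L$.

Squeezing turns $\Pi_{ij}$ into the projector on $|\beta\rangle\propto\exp(\beta b_{ij}^{\dagger2}/2)|0\rangle$, for any $|\beta|<1$. If $\sigma$ annihilates $\mathfrak L$, its reduction $\sigma_2$ to the relative mode of one pair therefore obeys $\langle\beta|\sigma_2|\beta\rangle=0$.

Expanding in $\beta$ and $\bar\beta$ gives $\langle2m|\sigma_2|2n\rangle=0$ for all $m,n$. Bose symmetry confines $\sigma_2$ to even states, so $\sigma_2=0$ and every $C_k$ lies in $\mathfrak L$. The preceding three sections then apply with $d=1$, taking $\sqrt2X$ as position and $-\sqrt2Y$ as momentum.

### Derivation of the speed limit

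We return to Eq. (1). The center of mass obeys $\dot{\mathbf r}=\mathbf p$ and $\dot{\mathbf p}=-\mathbf r-Q\mathbf r$, with $\|Q\|\le\varepsilon$. Along a classical trajectory,

$$
\frac{d}{dt}(\mathbf r^2+\mathbf p^2)=-2\,\mathbf p\cdot Q\mathbf r\le\varepsilon\,(\mathbf r^2+\mathbf p^2).
$$

The phase-space map at time $T$ thus has norm at most $e^{\zeta T}$.

The largest initial quadrature variance is $1/(2\sqrt{1-\varepsilon})=e^{2\alpha_0}/2$. At time $T$, every normalized quadrature therefore has a centered Gaussian distribution with variance $s_1^2\le e^{2\alpha_0+2\zeta T}/2$.

In $\Psi_\alpha$, the center of mass is in the state $\psi_\alpha$, whose stretched quadrature has variance $s_2^2=e^{2\alpha}/2$. Fidelity cannot decrease under measurement of that quadrature. If $\alpha\ge\alpha_0+\zeta T$, it follows that

$$
F\le\frac{2s_1s_2}{s_1^2+s_2^2}\le\frac1{\cosh(\alpha-\alpha_0-\zeta T)} .
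$$

This gives the lower bound in Eq. (3), which is immediate when $\alpha<\alpha_0+\zeta T$.

### Attaining the speed limit

Let $h_\varphi$ be the one-body part of Eq. (1), and $L$ the angular momentum. For $\varphi=\Omega t$, the rotating-frame Hamiltonian is $h_0-\Omega L$. Its classical characteristic polynomial is $\lambda^4+2(1+\Omega^2)\lambda^2+(1-\Omega^2)^2-\varepsilon^2$. At $\Omega=\Omega_*$, this factorizes as

$$
(\lambda^2-\zeta^2)(\lambda^2+4-\zeta^2).
$$

By the normal form for quadratic Hamiltonians with simple eigenvalues [24], there is a Gaussian unitary $G$ such that

$$
G^\dagger(h_0-\Omega_*L)\,G=\pm\sqrt{4-\zeta^2}\;a^\dagger a+\frac{i\zeta}{2}\big(b^{\dagger2}-b^2\big)+\text{const}.
$$

Rotation for a time $t$ therefore takes $G\psi_{\alpha_1}$ to $e^{-i\Omega_*tL}G\psi_{\alpha_1+\zeta t}$, up to a phase.

Next, we show that $G^\dagger$ is *exactly* the one-body propagator of some piecewise constant $\varphi(t)$, up to a phase. Exactness matters because any error would be amplified at large $\alpha$.

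The $h_\varphi$ span the traceless quadratic potentials and $\mathbf r^2+\mathbf p^2$. Their brackets give $D_Q$, then $\mathbf r^2$, then all quadratic forms in $\mathbf p$, and so generate $\mathfrak{sp}(4,\mathbb R)$. The semigroup $\mathcal S$ of reachable symplectic matrices therefore has nonempty interior [25].

By recurrence, the closure of $\mathcal S$ is a group. Having interior, it equals the connected group $\mathrm{Sp}(4,\mathbb R)$. For any symplectic matrix $R$, the open set $R\,(\operatorname{int}\mathcal S)^{-1}$ thus meets $\mathcal S$, so $R\in\mathcal S$. Fix one protocol realizing $G^\dagger$, of duration $T_3$.

Choose $\delta>0$ so that norm error $\delta$ guarantees fidelity $F$. For $\alpha\ge\alpha_1$, use three stages:

1. By Result I, bring the ground state within $\delta/2$ of $(G\psi_{\alpha_1})^{\otimes N}$, in some time $T_1$.
2. Rotate at $\Omega_*$ for a time $t_2=(\alpha-\alpha_1)/\zeta$.
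3. Apply the protocol for $G^\dagger$, with all angles offset by $\Omega_*t_2$.

Without interactions, the last two stages take $(G\psi_{\alpha_1})^{\otimes N}$ exactly to a rotated $\Psi_\alpha$. Call this ideal evolution $\Psi_{\rm id}(t)$. By Duhamel's formula, interactions add an error of at most $\int\|W\Psi_{\rm id}\|\,dt$.

Let $s_+(t)$ be the largest standard deviation of an atom's position in $\Psi_{\rm id}$. Along that direction, the separation of two atoms has probability density at most $1/(2\sqrt\pi s_+)$. Since $\int(1+|u|)^{-2}du=2$,

$$
\|W\Psi_{\rm id}\|\le N^2w_0\min\big(1,s_+^{-1/2}\big). \tag{S4}
$$

The covariance matrix of $G\psi_{\alpha_1}$ dominates $\tfrac12e^{2\alpha_1}\mathbf e\mathbf e^T$, where $\mathbf e$ is a fixed eigenvector of the rotating-frame flow with eigenvalue $+\zeta$. Its position component $\mathbf e_r$ is nonzero, since otherwise the equation for $\dot{\mathbf r}$ would force $\mathbf e=0$.

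During stage 2, therefore, $s_+\ge|\mathbf e_r|\,e^{\alpha_1+\zeta t}/\sqrt2$. The integral of Eq. (S4) over this stage is $O(e^{-\alpha_1/2})$, uniformly in $t_2$.

During stage 3, $s_+\ge|\mathbf r_{\rm cl}(t)|\,e^{\alpha_1}/\sqrt2$, where $\mathbf r_{\rm cl}$ is the classical trajectory starting from $\mathbf e$ under the fixed protocol. A nonzero solution of a linear second-order equation has only isolated zeros. By dominated convergence, the error from this stage also vanishes as $\alpha_1\to\infty$, uniformly in $\alpha\ge\alpha_1$.

Fix $\alpha_1$ so that these two errors total less than $\delta/2$. Then $T(\alpha)\le\alpha/\zeta+T_1+T_3$ for all $\alpha\ge\alpha_1$. The remaining targets, with $0\le\alpha\le\alpha_1$, form a compact set, so finitely many protocols from Result I cover them. This proves Result II.

### Derivation of the closed-form ramp

We use inverse engineering [26]. For $w=0$, the Heisenberg equation is $\ddot z+z+\varepsilon e^{2i\varphi}\bar z=0$. Put $\Omega=\dot\theta$, $\gamma=\dot\Lambda/\Lambda$ and $\rho=\ddot\Lambda/\Lambda$. Equation (4) makes $z=\Lambda e^{i\theta}$ a classical solution.

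Writing a general solution as $z=e^{i\theta}(x'+iy')$ gives

$$
\begin{aligned}
\ddot x'-\rho x'-2\Omega\dot y'-2(\dot\Omega+\Omega\gamma)\,y'&=0,\\
\ddot y'+2\Omega(\dot x'-\gamma x')+(2-2\Omega^2+\rho)\,y'&=0 .
\end{aligned}
$$

The first equation conserves $I=\Lambda(\dot x'-\gamma x'-2\Omega y')$. Since $2\Omega^2+\rho=2$, the second becomes $\ddot y'+4y'=-2fI$, with $f=\Omega/\Lambda$. Hence

$$
\mathcal A=y'+\tfrac12fI+\tfrac i2\dot y'\qquad\text{obeys}\qquad\dot{\mathcal A}=-2i\mathcal A+\tfrac12\dot f\,I .
$$

Before and after the ramp, in the frame at angle $\theta$, we have $\dot x'=2\eta$ and $\dot y'=-2\xi$. There $I=-2\Lambda Y$ and $\mathcal A=-ia$. Consequently,

$$
Y(T)=\frac{Y(0)}{\Lambda(T)},\qquad e^{2iT}\mathcal A(T)=\mathcal A(0)-Y(0)\int_0^T\dot f\,e^{2it}\,dt .
$$

Taking vacuum expectation values, with $\langle Y(0)^2\rangle=1/4$, yields Eq. (5).

Finally, let $\gamma(t)=\gamma_0\,\Theta(\gamma_0t)$. Here $0\le\Theta\le1$ has fixed smooth switching edges and a plateau $\Theta=1$ of arbitrary length. For small $\gamma_0$, Eq. (4) gives a peak ellipticity of $2\gamma_0[1+O(\gamma_0^2)]$, so the plateau rate is $\zeta[1+O(\varepsilon^2)]$.

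During the ramp, $|f^{(n+1)}|\le c_n\gamma_0^{n+1}/\Lambda$, and $\gamma_0\int_0^T dt/\Lambda$ is bounded independently of the plateau length. Integrating by parts $n$ times then gives $\langle a^\dagger a\rangle=O(\gamma_0^{2n})$ for every $n$, uniformly in $\Lambda(T)$.
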